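\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\etae}{\eta^{\mathrm{ent}}}
\newcommand{\etas}{\eta^{\mathrm{sp}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title[The down-up walk through the critical density]{Degree-free mixing and the critical window of the down-up walk on independent sets of a given size}
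\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the down-up walk on the independent sets of size $k$ in an $n$-vertex graph of maximum degree $\Delta$. Jain, Michelen, Pham and Vuong proved that it mixes in time $O_{\Delta,\delta}(k\log n)$ for $k\le(1-\delta)\alpha_c(\Delta)n$, where $\alpha_c(\Delta)$ is the hardness threshold of Davies and Perkins. We prove the bound $O(\delta^{-O(1)}k\log k)$, with constants independent of $\Delta$. We also follow the walk through the threshold: it mixes in time $k^{O(1)}$ at $k=\alpha_c(\Delta)n$, and in time $k^{O(1)}\exp(O(\delta^3k))$ at $k=(1+\delta)\alpha_c(\Delta)n$. For fixed $\Delta$ we show that the exponent $\delta^3k$ is sharp. Polynomial mixing therefore holds exactly up to $k=\alpha_c(\Delta)n+O(n^{2/3}\log^{1/3}n)$.

The upper bounds rest on two ideas. First, once a small constant fraction of the particles is discarded at random, the fixed-size measure has bounded density with respect to the hard-core model. Second, a graph that is nearly critical at density $\alpha_c(\Delta)$ must resemble a union of cliques, and this limits its response to external fields.
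\end{abstract}

\maketitle

\section{Introduction}

Sampling a uniformly random independent set of prescribed size is the fixed-density version of sampling from the hard-core lattice gas. Like the version with a fluctuating number of particles, it has a computational threshold on graphs of bounded degree. This paper concerns the simplest Markov chain for the problem, below, at and just above that threshold.

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta\ge3$. Write $\cI_k(G)$ for its independent sets of size $k$ and $\mu_k$ for the uniform distribution on them. From $I\in\cI_k(G)$, the \emph{down-up walk} picks $u\in I$ and $v\in V$ uniformly and independently. It moves to $(I\setminus u)\cup v$ if this set lies in $\cI_k(G)$, and stays at $I$ otherwise. We write $P$ for its transition matrix and $\tmix(\eps)$ for its total variation mixing time from the worst start, where $0<\eps\le1/2$.

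Bubley and Dyer \cite{BD} proved rapid mixing for $k\le(1-\delta)n/(2\Delta+2)$, and Alev and Lau \cite{AL} for $k\le n/(2\Delta)$. Davies and Perkins \cite{DP} located the computational threshold at the density
\[
\alpha_c=\alpha_c(\Delta)=\frac{\lambda_c}{1+(\Delta+1)\lambda_c},\qquad\text{where}\quad\lambda_c=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},
\]
and conjectured that the walk mixes rapidly below it. Jain, Michelen, Pham and Vuong \cite{JMPV} established the conjecture with $\tmix(\eps)=O_{\Delta,\delta}(k\log(n/\eps))$ for $k\le(1-\delta)\alpha_cn$; a gap in one step was later filled by Jain, Pham and Vuong \cite{JPV}. Higher densities can be reached on random regular graphs \cite{KOT}.

The bound of \cite{JMPV} requires both $\Delta$ and $\delta>0$ to be fixed. Our first result removes both requirements.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Delta\ge3$ and $\delta\in[0,1)$, let $G$ have $n$ vertices and maximum degree at most $\Delta$, and let $1\le k\le(1-\delta)\alpha_c(\Delta)n$. Put $A=Ck\min\{1/\delta,k\}^C$. Then $\KL(\nu P\|\mu_k)\le(1-1/A)\KL(\nu\|\mu_k)$ for every distribution $\nu$ on $\cI_k(G)$, and
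\[
\tmix(\eps)\le CA\log(k/\eps).
\]
\end{theorem}

For fixed $\delta>0$ the mixing time is thus $O(k\log k)$ uniformly in $\Delta$. Coupon collecting on the edgeless graph shows that this is the right order. For $\delta=0$ we obtain polynomial mixing at the critical density itself. The walk in fact remains rapidly mixing a little further.

\begin{theorem}\label{thm:window}
There is an absolute constant $C$ such that, for $\Delta$ and $G$ as above, $0\le\delta\le1/40$ and $1\le k\le(1+\delta)\alpha_c(\Delta)n$,
\[
\tmix(\eps)\le Ck^C\exp(C\delta^3k)\log(1/\eps).
\]
\end{theorem}

The exponent $\delta^3k$ cannot be improved, and some power of $1/\delta$ is needed in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
For each $\Delta\ge3$ there are $c,C>0$ such that the following hold for $n\ge C$ and $0\le\delta\le c$.
\begin{enumerate}
\item[(a)] If $k=(1+\delta)\alpha_cn$ is an integer, then some $n$-vertex graph of maximum degree at most $\Delta$ has $\tmix(1/4)\ge n^{-C}\exp(c\delta^3n)$.
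\item[(b)] For some graph of maximum degree at most $\Delta$ on $n'\in[n/2,n]$ vertices and some $k\le(1-\delta)\alpha_cn'$, we have $\tmix(1/4)\ge cn\min\{1/\delta,(n/\log n)^{1/3}\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Fix $\Delta\ge3$. The down-up walk mixes in time $n^{O(1)}$, for all $n$-vertex graphs of maximum degree at most $\Delta$ and all $k\le k(n)$, if and only if $k(n)\le\alpha_c(\Delta)n+O(n^{2/3}\log^{1/3}n)$.
\end{corollary}

Analogous results are known for Glauber dynamics on the hard-core model, where the size is unconstrained. Degree-free optimal mixing is due to \cite{CFYZ22,CE}, and polynomial mixing at $\lambda_c$ to \cite{CCYZ}. Recently Ju, Liu and Yin \cite{JLY} showed that the worst-case mixing time at activity $(1+\delta)\lambda_c$ is $\exp(\Theta(n\delta^2/\Delta))$ up to polynomial factors. The fixed-size model has a different window, of relative width about $n^{-1/3}$ rather than $n^{-1/2}$. We do not determine the polynomial exponent at $\alpha_c$; Theorem~\ref{thm:lower}(b) shows that it is at least $4/3$. The corresponding exponent for Glauber dynamics is also left open in \cite{JLY}.

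\subsection{Overview of techniques}
We bound the entropic independence \cite{AJKPV} and spectral independence \cite{ALO} of $\mu_k$ and its links, and then apply the usual local-to-global recursion.

\medskip\noindent\textbf{From the hard-core model to $\mu_k$.}
As in \cite{DP,JPSS,JMPV}, we regard $\mu_k$ as a hard-core model conditioned on $|I|=k$. This event has probability about $k^{-1/2}$, and \cite{JMPV} control the conditioning by an Edgeworth expansion. We instead discard each particle with a small constant probability, as in the field dynamics of \cite{CFYZ21}. Given the surviving particles, the number of discarded ones is still spread out on the scale $\sqrt k$. The conditioning therefore raises the probability of any set of survivors by at most a constant factor. Concentration of linear statistics then passes to $\mu_k$ by Jensen's inequality.

\medskip\noindent\textbf{The role of cliques.}
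The hard-core input is a bound on the response of marginals to external fields, proved from Weitz's recursion \cite{W} with the potential of \cite{LLY}. Below $\lambda_c$ it is a form of the influence bound of \cite{CLV}. At and above $\lambda_c$, an estimate of this kind and its use to bound variances are the basis of \cite{JLY}. We prove the version that we need.

This alone would not give our results. The density $\alpha_c$ is that of the clique $K_{\Delta+1}$ at activity $\lambda_c$. We show that if both the density and the activity are within $\delta$ of critical, then, in an averaged sense, only an $O(\delta)$ fraction of the graph responds critically. Below the threshold this keeps the variance of $|I|$ of order $k$. Above it, this turns $\delta^2k$ into $\delta^3k$.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} proves the local estimates. Section~\ref{sec:global} treats small densities and deduces Theorems~\ref{thm:main} and~\ref{thm:window}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

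\section{Preliminaries}\label{sec:prelim}

All graphs have maximum degree at most $\Delta$. We put $D=\Delta+1$ and note that $e<D\lambda_c\le16$. The closed neighborhood of $J\subseteq V$ is $N[J]$. For $f\in\R^V$ we write $f(I)=\sum_{v\in I}f_v$. Until Section~\ref{sec:lower}, the letters $c,C$ and all implied constants are positive and absolute, and may change from line to line.

\medskip\noindent\textbf{Hard-core model.}
With activities $\bl=(\lambda_v)$, an independent set $I$ has probability proportional to $\prod_{v\in I}\lambda_v$. Its marginals satisfy
\begin{equation}\label{eq:marg}
\pi_v:=\P(v\in I)=\lambda_v\,\P(I\cap N[v]=\emptyset).
\end{equation}
We write $\P_\lambda,\E_\lambda$ when all activities equal $\lambda$, and $\P_k,\E_k$ for $\mu_k$. For $U\subseteq V$ we have $\P_\lambda(U\subseteq I)\le\lambda^{|U|}$ and $\P_\lambda(I\cap U=\emptyset)\ge(1+\lambda)^{-|U|}$.

\medskip\noindent\textbf{Instances and links.}
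For $1\le k<n/D$ define
\[
\ell=n-Dk,\qquad\lambda_*=k/\ell,\qquad\xi=\log(\lambda_*/\lambda_c).
\]
We call $(G,k)$ an \emph{instance} if $\xi\le1$. Then $D\lambda_*\le44$ and $n\le45\ell$. If $k=(1+\delta)\alpha_cn$, then $e^\xi=(1+\delta)/(1-\delta D\lambda_c)$. Hence $\xi\le-\delta$ in Theorem~\ref{thm:main}, and $\xi\le28\delta$ in Theorem~\ref{thm:window}.

A \emph{link of depth $t<k$} is a pair $(G-N[J],k-t)$ with $J\in\cI_t(G)$. It describes $\mu_k$ conditioned on $J\subseteq I$. Its parameter $\ell$ is at least that of $(G,k)$, so it is an instance with
\begin{equation}\label{eq:link}
\xi_{\mathrm{link}}\le\xi+\log(1-t/k)\le\xi-t/k.
\end{equation}

Summing \eqref{eq:marg} gives $\lambda(n-D\E_\lambda|I|)\le\E_\lambda|I|\le\lambda n$. So the \emph{matched activity} $\lambda$, defined by $\E_\lambda|I|=k$, exists and satisfies
\begin{equation}\label{eq:matched}
k/n\le\lambda\le\lambda_*\le45k/n.
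\end{equation}

\medskip\noindent\textbf{Entropic and spectral independence.}
List a random element of $\cI_k(G)$ in uniformly random order as $(x_1,\dots,x_k)$. Let $p$ be the law of $x_1$ under $\mu_k$, and $q$ its law under another distribution $\nu$. Let $\etae$ be the least number such that
\[
k\KL(q\|p)\le\etae\KL(\nu\|\mu_k)\qquad\text{for all }\nu.
\]
Define $\etas$ in the same way with the $\chi^2$-divergence. Linearization and data processing give $\etas\le\etae\le k$. By duality,
\begin{equation}\label{eq:dual}
\etas=\max_g\frac{\Var_k g(I)}{k\Var_pg}=1+(k-1)\gamma,
\end{equation}
where, for $k\ge2$, $\gamma$ is the second eigenvalue of the \emph{local walk} $K(u,v)=\P_k(x_2=v\mid x_1=u)$.

We will use the entropy inequality $\KL(\nu\|\mu)\ge\E_\nu F-\log\E_\mu e^F$. We also write $\Phi(x)=x\log x-x+1$, so that $\KL(q\|p)=\E_p\Phi(q/p)$.

\medskip\noindent\textbf{Weighted particles.}
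For $w\colon V\to[0,\infty)$, let $Z_k(w)$ be the sum of $\prod_iw(x_i)$ over all ordered $k$-tuples of distinct, pairwise non-adjacent vertices. Let $\P^w$ be the corresponding probability measure.

\begin{lemma}\label{lem:basic}
Suppose that $\ell_w:=\|w\|_1-(k-1)D\|w\|_\infty>0$.
\begin{enumerate}
\item[(i)] $\P^w(x_1=v_1,\dots,x_r=v_r)\le\prod_{i\le r}(w(v_i)/\ell_w)$.
\item[(ii)] $Z_k(w+u)\le Z_k(w)(1+\|u\|_1/\ell_w)^k$ for every $u\ge0$.
\item[(iii)] If $\rho=kD\|w\|_\infty/\ell_w<1$, then $(1-\rho)\Var F\le\sum_i\E\Var(F\mid x_j,\ j\ne i)$ under $\P^w$, for every $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A particle blocks at most $D$ vertices, so $Z_{j+1}(w)\ge\ell_wZ_j(w)$ for $j<k$. Dropping the constraints on $r$ of the particles gives (i). It also gives $Z_k(w+u)\le\sum_r\binom kr\|u\|_1^rZ_{k-r}(w)$, and hence (ii).

For (iii) we use the coupling of \cite{BD} for the chain that resamples a random coordinate. If two tuples differ in $r$ coordinates, the two conditional laws of any coordinate are within total variation distance $rD\|w\|_\infty/\ell_w=r\rho/k$. So the expected Hamming distance contracts by the factor $1-(1-\rho)/k$. The spectral gap is then at least $(1-\rho)/k$ by \cite[Theorem~13.1]{LP}, which is (iii).
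\end{proof}

In particular, every instance satisfies
\begin{equation}\label{eq:p}
c/n\le e^{-D\lambda_*}/n\le p(v)\le1/\ell.
\end{equation}
The upper bound is (i). For the lower bound, write $p(v)\ge Z_{k-1}(\one_{V\setminus N[v]})/(nZ_{k-1}(\one))$ and apply (ii) with $u=\one_{N[v]}$.

\section{Entropic and spectral independence for $\mu_k$}\label{sec:local}

In this section $(G,k)$ is an instance, $\lambda$ is its matched activity, and
\[
\Lambda(f)=\log\E_\lambda\exp\big(f(I)-\E_\lambda f(I)\big).
\]
Our goal is the following.

\begin{theorem}\label{thm:local}
\textup{(a)} If $\xi<0$, then $\etae\le C\max\{1,1/|\xi|\}$.

\textup{(b)} For $s=\max\{\xi,k^{-1/3}\}$, we have $\etas\le Cks^2$.
\end{theorem}

\subsection{Thinning}
We begin with a local estimate at small activity.

\begin{lemma}\label{lem:small}
There are absolute constants $\theta_0,\sigma_0>0$ such that the following holds. Let $H$ have $m$ vertices, and suppose that $xD\le\theta_0$ and $\sigma:=\sqrt{xm}\ge\sigma_0$. In the hard-core model on $H$ at activity $x$, let $u_j=\P(|I|=j)$ and $b=\E|I|$. Then $u_j\le C/\sigma$ for all $j$, and
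\[
u_j\ge c\sigma^{-1}\exp(-C(j-b)^2/\sigma^2)\qquad\text{for }|j-b|\le\sigma^2/2.
\]
\end{lemma}

\begin{proof}
Let $a(I)$ be the number of vertices outside $N[I]$, and let $\phi_j$ be its mean under $\mu_j$. Double counting gives $u_{j+1}/u_j=x\phi_j/(j+1)$. For $j\le5\sigma^2$ we have $(1-5\theta_0)m\le\phi_j\le m$.

The first $j$ particles of $\mu_{j+1}$ have the law $\mu_j$ biased by $a$, and the last particle lowers $a$ by at most $D$. Hence
\[
-D\le\phi_{j+1}-\phi_j\le\Var_j(a)/\phi_j.
\]
Moving one particle changes $a$ by at most $D$. So for $j\le4\sigma^2$, Lemma~\ref{lem:basic}(iii) gives $\Var_j(a)\le2jD^2\le D\phi_j$, and therefore $|\log(\phi_{j+1}/\phi_j)|\le2D/m\le2\theta_0/\sigma^2$. It follows that
\[
\log\frac{u_{j+2}u_j}{u_{j+1}^2}=\log\frac{j+1}{j+2}+O(\theta_0\sigma^{-2})=-\Theta(\sigma^{-2})\qquad\text{for }\sigma^2/4\le j\le4\sigma^2.
\]
The ratio $u_{j+1}/u_j$ is at least $2$ to the left of this interval and at most $1/2$ to its right. It crosses $1$ at some $j_0\in[0.9\sigma^2,\sigma^2]$. Thus on the interval
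\[
ce^{-C(j-j_0)^2/\sigma^2}\le u_j/u_{j_0}\le Ce^{-c(j-j_0)^2/\sigma^2},
\]
and $u_j$ decays geometrically outside it. Summing gives $u_{j_0}=\Theta(1/\sigma)$ and $|b-j_0|\le C\sigma$, and the lemma follows.
\end{proof}

The next proposition transfers concentration from the hard-core model to $\mu_k$. For $\|f\|_\infty\le1$, define
\[
\Gamma(f)=\lambda\|f\|_2^2+\max\{\Lambda(g):|g_v|\le2|f_v|\text{ for all }v\}.
\]

\begin{prop}\label{prop:transfer}
There is an absolute constant $c_1>0$ such that the following holds. Suppose that $\E_\lambda\big||I|-k\big|\le\sqrt{kL}$, where $1\le L\le c_1k$. Then
\begin{equation}\label{eq:hit}
\P_\lambda(|I|=k)\ge e^{-CL}k^{-1/2},
\end{equation}
and for every $f$ with $\|f\|_\infty\le1$,
\begin{align}
\log\E_k\exp\big(f(I)-\E_kf(I)\big)&\le e^{CL}\,\Gamma(f),\label{eq:mgf}\\
\big(\Var_kf(I)\big)^{1/2}&\le C\big(L+\Gamma(f)\big).\label{eq:sd}
\end{align}
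\end{prop}

\begin{proof}
Let $\theta=\theta_0/44$. Obtain $S$ from $I$ by discarding each element independently with probability $\theta$. Under $\P_\lambda$ and given $S$, the set $I\setminus S$ follows the hard-core model on $G-N[S]$ at activity $\theta\lambda$. If $|S|\le k$, this graph has between $\ell$ and $n$ vertices. By \eqref{eq:matched}, Lemma~\ref{lem:small} then applies with $\sigma^2=\Theta(k)$; note that $k\ge1/c_1$ is large. If $|S|>k$, then $|I|\ne k$. So in all cases
\begin{equation}\label{eq:upper}
\P_\lambda(|I|=k\mid S)\le Ck^{-1/2}.
\end{equation}

Since $\E_\lambda|S|=(1-\theta)k$, Markov's inequality gives $\P_\lambda(|S|\le k)\ge\theta$. By the Jensen and Markov inequalities,
\[
\big|\E_\lambda[\,|I|\mid S\,]-k\big|\le(2/\theta)\sqrt{kL}
\]
with probability at least $1-\theta/2$. With probability at least $\theta/2$ both events hold. In that case, for $c_1$ small, Lemma~\ref{lem:small} gives $\P_\lambda(|I|=k\mid S)\ge e^{-CL}k^{-1/2}$. This proves \eqref{eq:hit}.

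By \eqref{eq:hit}, \eqref{eq:upper} and Bayes' rule, the law of $S$ under $\P_k$ has density at most $e^{CL}$ with respect to its law under $\P_\lambda$. Put
\[
X=f(I)-\E_\lambda f(I),\qquad Y=\frac{f(S)}{1-\theta}-\E_\lambda f(I),
\]
so that $\E[Y\mid I]=X$. The function $\cosh-1$ is convex and nonnegative. Hence
\[
\E_k[\cosh X-1]\le\E_k[\cosh Y-1]\le e^{CL}\,\E_\lambda[\cosh Y-1].
\]
Let $g^\pm_v=\log(\theta+(1-\theta)e^{\pm f_v/(1-\theta)})$. Then $|g_v^\pm|\le2|f_v|$ and $g_v^\pm=\pm f_v+O(f_v^2)$. Averaging over $S$ first,
\[
\log\E_\lambda e^{\pm Y}=\Lambda(g^\pm)+\sum_v\pi_v(g_v^\pm\mp f_v)\le C\Gamma(f).
\]
We conclude that
\begin{equation}\label{eq:cosh}
\E_k\cosh X\le1+e^{CL}(e^{C\Gamma(f)}-1).
\end{equation}
Now $\E_ke^{X-\E_kX}\le\E_ke^X\,\E_ke^{-X}\le(\E_k\cosh X)^2$, and $1+B(y-1)\le y^B$ for $B,y\ge1$. This gives \eqref{eq:mgf}. Since $\cosh\sqrt y$ is convex in $y\ge0$, we also have $\cosh\sqrt{\E_kX^2}\le\E_k\cosh X$. Together with \eqref{eq:cosh}, this gives \eqref{eq:sd}.
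\end{proof}

\subsection{The response of marginals to external fields}

\begin{lemma}\label{lem:response}
Let $-1\le\zeta\le3$. Let $\bl,\bl'$ be positive activity vectors on a graph, with all entries at most $e^\zeta\lambda_c$ and with $t=\|\log\bl-\log\bl'\|_\infty\le2$. Then their marginals satisfy
\[
|\log\pi_v-\log\pi'_v|\le\begin{cases}Ct/|\zeta|&\text{if }\zeta<0,\\ C(\sqrt\zeta+t^{1/3})&\text{if }\zeta\ge0.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $d=\Delta-1$. For a vertex $v$ of an induced subgraph $H$, let $R=\pi_v/(1-\pi_v)$, computed in $H$, and define $y>0$ by $\sinh^2y=R$. Then $\tanh^2y=\pi_v$ and $y\le C/\sqrt d$. If $u_1,u_2,\dots$ are the neighbors of $v$ in $H$, Weitz's recursion \cite{W} reads
\begin{equation}\label{eq:rec}
\sinh y=\sqrt{\lambda_v}\Big/\prod_i\cosh y_i.
\end{equation}
Here $y_i$ belongs to $u_i$ in $H-\{v,u_1,\dots,u_{i-1}\}$, where $u_i$ has degree at most $d$.

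Let $E$ be the maximum of $\sqrt d\,|y-y'|$ over all $(H,v)$ with $\deg_Hv\le d$. For an arbitrary vertex, \eqref{eq:rec} gives $|\log R-\log R'|\le t+CE$. Since $|\log\pi_v-\log\pi_v'|\le|\log R-\log R'|$, it suffices to bound $E$.

Take a pair $(H,v)$ attaining $E$, and pad with zeros so that there are exactly $d$ values $y_i$. Interpolate $\log\lambda_v$ and the $y_i$ linearly between their two values over unit time, and define $y$ by \eqref{eq:rec}. Then $Y=\sqrt d\,y$ joins two points at distance $E$, with speed
\[
|\dot Y|\le\kappa E+Ct,\qquad\kappa=\tanh y\sum_i\tanh y_i.
\]

To bound $\kappa$, write $R=e^z/(d-1)$ and $\beta=1-1/d\in[1/2,1)$, and let $\bar\pi$ be the mean of the numbers $\tanh^2y_i$. By the AM--GM inequality, $R\le e^\zeta\lambda_c(1-\bar\pi)^d$. Since $\lambda_c=\beta^{-d}/(d-1)$, we get
\[
1-\bar\pi\ge\beta e^{(z-\zeta)/d}\ge\beta\big(1+(z-\zeta)/d\big).
\]
That is, $d\bar\pi\le1-w$, where $w=\beta(z-\zeta)$. Also $d\tanh^2y=e^z/(\beta+e^z/d)\le e^{\beta z}$, again by AM--GM. By Cauchy--Schwarz,
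\[
\kappa^2\le(d\tanh^2y)(d\bar\pi)\le e^{\beta\zeta}e^w(1-w)\le e^{\beta\zeta}\big(1-c\min\{w^2,1\}\big).
\]
If $\zeta<0$, this gives $E\le e^{\zeta/4}E+Ct$, and so $E\le Ct/|\zeta|$.

Suppose that $\zeta\ge0$, and let $Y_0$ be the value of $Y$ at $z=\zeta$. Both $Y$ and $dY/dz=\frac12\sqrt d\tanh y$ are bounded for $R\le e^3\lambda_c$. Thus $|Y-Y_0|\le C\min\{|w|,1\}$, and
\[
\kappa\le1+C\zeta-c(Y-Y_0)^2.
\]
We may assume that $E>t$, so the speed is at most $CE$. The path crosses an interval of length $E/4$ at distance at least $E/4$ from $Y_0$, and this takes time at least $c$. Integrating the speed gives $E\le(1+C\zeta)E+Ct-cE^3$. Hence $E\le C(\sqrt\zeta+t^{1/3})$.
\end{proof}

For $\|f\|_\infty\le2$, let $\omega(f)$ be the largest absolute change in $\log\pi_v$, over all vertices of all induced subgraphs of $G$, when $\lambda$ is replaced by $(\lambda e^{f_v})_v$. Lemma~\ref{lem:response} shows that
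\begin{equation}\label{eq:crit}
\omega(f)\le C\big(\sqrt s+\|f\|_\infty^{1/3}\big)\qquad\text{if }\lambda\le e^s\lambda_c\text{ and }0\le s\le1.
\end{equation}
If instead $\lambda\le e^{-\delta}\lambda_c$ with $0<\delta\le1$, and $\|f\|_\infty\le\delta/2$, then
\begin{equation}\label{eq:sub}
\omega(f)\le C\|f\|_\infty/\delta\qquad\text{and}\qquad\Lambda(f)\le C\lambda\|f\|_2^2/\delta.
\end{equation}
For the second bound, apply the lemma with $\zeta=-\delta/4$ to infinitesimal perturbations of $\lambda e^g$, where $\|g\|_\infty\le\delta/2$. This gives $\sum_u|\Cov(\one_{u\in I},\one_{v\in I})|\le C\lambda/\delta$ at those activities. So the Hessian of $\Lambda$ at $g$ has operator norm at most $C\lambda/\delta$, and Taylor's theorem applies.

\subsection{Distance from a union of cliques}
Let $b_v$ be the number of ordered pairs of distinct non-adjacent vertices in $N[v]$. Define the \emph{defect} of $G$ by
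\[
T=\sum_v\Big(1-\frac{|N[v]|}D+\frac{b_v}{D^2}\Big).
\]
Each summand lies in $[0,1]$, and it vanishes on components isomorphic to $K_D$. The next lemma shows that a small defect is forced when $\lambda$ is close to $\lambda_*$, and that the large response $\omega$ enters only through the defect.

\begin{lemma}\label{lem:defect}
We have $\log(\lambda_*/\lambda)\le CT/n$. If $\lambda\ge\lambda_c/e$, then also $T\le Cn\log(\lambda_*/\lambda)$. Moreover, for $\|f\|_\infty\le2$ and $\omega=\omega(f)$,
\begin{align}
\Lambda(f)&\le C\lambda\omega\|f\|_1,\label{eq:L1}\\
\Lambda(f)&\le C\lambda\|f\|_2\big(\|f\|_2+\omega\sqrt T\big),\label{eq:L2}\\
\Lambda(f)&\le C\lambda|t|\big(|t|n+\omega T\big)\qquad\text{if }f=t\one.\label{eq:L3}
\end{align}
\end{lemma}

\begin{proof}
Let $B$ be the adjacency matrix plus the identity, and put
\[
h_v=\big(|I\cap N[v]|-1\big)_+=\sum_{U\subseteq I\cap N[v],\ |U|\ge2}(-1)^{|U|}.
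\]
For any activities, \eqref{eq:marg} can be rewritten as
\begin{equation}\label{eq:local}
\pi_v/\lambda_v+(B\pi)_v=1+\E h_v.
\end{equation}
Summing at the matched activity gives
\[
\ell\Big(\frac{\lambda_*}\lambda-1\Big)=\sum_v\big((D-|N[v]|)\pi_v+\E_\lambda h_v\big).
\]
The right side is at most $CT$, because $\pi_v\le\lambda$ and $\E_\lambda h_v\le\lambda^2b_v$. If $\lambda\ge\lambda_c/e$, it is also at least $cT$. Indeed, then $\pi_v\ge c/D$, and a given non-adjacent pair in $N[v]$ equals $I\cap N[v]$ with probability at least $\lambda^2(1+\lambda)^{-3D}\ge c/D^2$. Since $1\le\lambda_*/\lambda\le45$, the first two assertions follow.

Now use primes for the activities $\lambda e^f$, and let $r=(\pi'-\pi)/\lambda$. Then $\|r\|_\infty\le C\omega$. By convexity,
\begin{equation}\label{eq:convex}
\Lambda(f)\le\langle f,\nabla\Lambda(f)\rangle=\lambda\langle f,r\rangle,
\end{equation}
which gives \eqref{eq:L1}.

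For an independent set $U$, the probability $\P(U\subseteq I)$ is a product of $|U|$ marginals in induced subgraphs. It therefore changes by at most $|U|\omega(e^2\lambda)^{|U|}$. There are at most $b_vD^{j-2}/(j-2)!$ independent sets of size $j\ge2$ in $N[v]$, so $|\E'h_v-\E h_v|\le C\omega b_v/D^2$. Subtracting the two versions of \eqref{eq:local}, we obtain
\begin{equation}\label{eq:linear}
|r_v+\lambda(Br)_v|\le C\big(|f_v|+\omega b_v/D^2\big).
\end{equation}
The sum of $r_v+\lambda(Br)_v$ over $v$ is $(1+\lambda D)\sum_vr_v+O(\omega T)$. Hence $|\sum_vr_v|\le C(\|f\|_1+\omega T)$, and \eqref{eq:convex} gives \eqref{eq:L3}.

Finally, we compare $B$ with the positive semidefinite matrix $B^2/D$. Since $(B^2)_{uv}=|N[u]\cap N[v]|\le D$, the negative entries of $B-B^2/D$ sum to $-\sum_vb_v/D$. All of its entries sum to $\sum_v|N[v]|(1-|N[v]|/D)$. So their absolute values sum to at most $2DT$, and
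\[
\langle r,Br\rangle\ge\langle r,(B-B^2/D)r\rangle\ge-C\omega^2DT.
\]
Multiplying \eqref{eq:linear} by $|r_v|$ and summing now gives $\|r\|_2^2\le C\|r\|_2\|f\|_2+C\omega^2T$. With \eqref{eq:convex}, this proves \eqref{eq:L2}.
\end{proof}

Jensen's inequality gives $\exp(t\,\E_\lambda||I|-k|)\le e^{\Lambda(t\one)}+e^{\Lambda(-t\one)}$. Taking $t=k^{-1/2}$ and using \eqref{eq:crit} and \eqref{eq:L3}, we obtain
\begin{equation}\label{eq:size}
\E_\lambda\big||I|-k\big|\le C\big(\sqrt k+\lambda T(\sqrt s+k^{-1/6})\big)\qquad\text{if }\lambda\le e^s\lambda_c\text{ and }0\le s\le1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:local}(a)}
Since $\lambda\le\lambda_*$, part (a) is a special case of the following.

\begin{prop}\label{prop:sub}
Let $\delta=\min\{1,\log(\lambda_c/\lambda)\}$. If $\delta>0$ and $\xi\le\delta$, then $\etae\le C/\delta$.
\end{prop}

\begin{proof}
We have $T\le C\delta n$. This is trivial if $\delta=1$, and otherwise follows from Lemma~\ref{lem:defect} and $\log(\lambda_*/\lambda)=\xi+\delta$. Letting $t\to0$ in \eqref{eq:L3} and using \eqref{eq:sub} gives
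\[
\Var_\lambda|I|\le C(k+\lambda T/\delta)\le Ck.
\]
As $\etae\le k$, we may assume that $k$ is large. Proposition~\ref{prop:transfer} then applies with $L=C$. By \eqref{eq:mgf}, \eqref{eq:sub} and \eqref{eq:p},
\begin{equation}\label{eq:subgauss}
\log\E_k\exp\big(f(I)-k\E_pf\big)\le\frac{Ck}\delta\,\E_pf^2\qquad\text{for }\|f\|_\infty\le\delta/4.
\end{equation}

Fix $\nu$, let $h=q/p$, and let $M$ be a large absolute constant. Lemma~\ref{lem:basic}(ii) with $w=\one$ and $u=(h-1)\one_{h>M}$ gives
\[
\log\E_k\prod_i(1+u(x_i))\le k\|u\|_1/\ell\le Ck\,\E_p[h\one_{h>M}].
\]
So for $M$ large, the entropy inequality yields
\[
\KL(\nu\|\mu_k)\ge k\,\E_p[(h\log h-Ch)\one_{h>M}]\ge\tfrac k2\,\E_p[\Phi(h)\one_{h>M}].
\]
Next apply the entropy inequality and \eqref{eq:subgauss} to $f=c\delta(h-1)\one_{h\le M}$, with $c$ small. Since $\Phi(h)\le(h-1)^2$,
\[
\KL(\nu\|\mu_k)\ge(c-Cc^2)\delta k\,\E_p[(h-1)^2\one_{h\le M}]\ge\tfrac c2\delta k\,\E_p[\Phi(h)\one_{h\le M}].
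\]
The two estimates together give $k\KL(q\|p)\le(C/\delta)\KL(\nu\|\mu_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}(b)}
Since $\etas\le k$, we may assume that $s$ is smaller than any given absolute constant. If $\lambda\le e^{-s}\lambda_c$, Proposition~\ref{prop:sub} gives $\etas\le C/s\le Cks^2$.

So suppose that $e^{-s}\lambda_c<\lambda\le\lambda_*\le e^s\lambda_c$. Then $T\le Csn$ by Lemma~\ref{lem:defect}. By \eqref{eq:size} and $k^{-1/6}\le\sqrt s$, we have $\E_\lambda||I|-k|\le Cks^{3/2}$. Thus Proposition~\ref{prop:transfer} applies with $L=Cks^3$.

Write $\sd(g)=(\Var_kg(I))^{1/2}$, which is a seminorm. By \eqref{eq:dual} and \eqref{eq:p}, it suffices to prove that
\[
\lambda\|g\|_2^2=sk\quad\Longrightarrow\quad\sd(g)\le Cks^{3/2}.
\]
Choose the integer $J$ with $2^J\le1/s<2^{J+1}$, and write $g=g_0+g_1+\dots+g_J+g_\infty$. Here $g_0$ is the part of $g$ where $|g|\le1$, $g_j$ is the part where $2^{j-1}<|g|\le2^j$, and $g_\infty$ is the rest.

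For the flat part, take $f=s^{3/2}g_0$. Then $\lambda\|f\|_2^2\le s^4k$. By \eqref{eq:crit}, every field bounded by $2|f|$ has $\omega\le C\sqrt s$. So \eqref{eq:L2} gives
\[
\Gamma(f)\le C\big(s^4k+s^2\sqrt k\cdot\sqrt s\cdot\sqrt{sk}\big)\le Cks^3.
\]
By \eqref{eq:sd}, $\sd(g_0)\le Cks^{3/2}$.

For $1\le j\le J$, take $f=s^{3/2}2^{j/2}g_j$. Then $\|f\|_\infty\le(2^js)^{3/2}\le1$, and every field bounded by $2|f|$ has $\omega\le C\sqrt{2^js}$. Also $\lambda\|g_j\|_1\le2^{1-j}sk$. By \eqref{eq:L1} and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$,
\[
\Gamma(f)\le C\lambda\|f\|_1\sqrt{2^js}\le Cks^3.
\]
By \eqref{eq:sd}, $\sd(g_j)\le C2^{-j/2}ks^{3/2}$.

Finally, $\lambda\|g_\infty\|_1\le2s^2k$. Lemma~\ref{lem:basic}(i) with $r=1,2$ gives
\[
\E_kg_\infty(I)^2\le C\big(\lambda\|g_\infty\|_2^2+\lambda^2\|g_\infty\|_1^2\big)\le C(sk+s^4k^2)\le Cs^3k^2.
\]
Summing over the parts completes the proof.\qed

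\section{Mixing: proof of Theorems~\ref{thm:main} and~\ref{thm:window}}\label{sec:global}

Theorem~\ref{thm:local} controls links that retain a constant fraction of the particles. For deeper links we need a constant close to $1$.

\subsection{Small densities}

\begin{prop}\label{prop:low}
If $\rho=D\lambda_*$ is at most a small absolute constant, then $\etae\le1+C\sqrt\rho$.
\end{prop}

\begin{proof}
Fix $\nu$, and put $h=q/p$ and $z=\KL(q\|p)$. The entropy inequality gives
\[
\KL(\nu\|\mu_k)\ge kz-\log\frac{Z_k(h)}{Z_k(\one)}.
\]
So it suffices to bound the logarithm by $C\sqrt\rho\,kz$. By \eqref{eq:p}, $np(v)=1+O(\rho)$. Hence $Z_k(h)/Z_k(\one)\le(\|h\|_1/\ell)^k\le e^{C\rho k}$, which is enough if $z\ge\sqrt\rho$.

Assume that $z<\sqrt\rho$. Let $w=\min\{h,2\}$ and $\beta=\E_p(h-w)$. Since $(h-2)_+\le C\Phi(h)$, we have $\beta\le Cz$. Put $g=w-1$ and $w_t=1+tg$. Then $\ell_{w_t}=n(1+O(\sqrt\rho))$ for $0\le t\le1$. By Lemma~\ref{lem:basic}(ii),
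\begin{equation}\label{eq:big}
\log Z_k(h)-\log Z_k(w)\le(1+C\sqrt\rho)k\beta.
\end{equation}

Let $F(t)=\log Z_k(w_t)$, so that $F'(0)=k\E_pg=-k\beta$. For $t<1$ put $\psi=g/w_t$. Taking moments under $\P^{w_t}$ and using Lemma~\ref{lem:basic}(iii) and then (i),
\[
F''(t)=\Var\Big(\sum_i\psi(x_i)\Big)-k\E\psi(x_1)^2\le C\rho k\,\E\psi(x_1)^2\le C\rho k\,\E_p\frac{g^2}{1+tg}.
\]
Now $\int_0^1(1-t)g^2/(1+tg)\,dt=\Phi(w)\le\Phi(h)$. Taylor's formula therefore gives $F(1)-F(0)\le-k\beta+C\rho kz$. Adding \eqref{eq:big} proves the required bound.
\end{proof}

\subsection{A crude bound}
The next lemma handles the steps at which Theorem~\ref{thm:local} gives a bound comparable to $k$.

\begin{lemma}\label{lem:crude}
If $(G,k)$ is an instance with $k\ge2$, then $K$ is irreducible and $\etae\le(1-c)k$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:p} in links gives $K(u,v)\le Cp(v)$ for all $u,v$, and $K(u,v)\ge c/n$ for $v\notin N[u]$. At least $n-2D\ge\ell$ vertices lie outside $N[u]\cup N[v]$. Hence $K^2(u,v)\ge cp(v)$.

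Let $d_H(q,p)=\|\sqrt q-\sqrt p\|_2$. By convexity and data processing, $d_H(qK^2,p)\le(1-c)d_H(q,p)$ and $d_H(q,qK^2)\le2d_H(q,qK)$. The triangle inequality now gives
\[
d_H(q,p)^2\le Cd_H(q,qK)^2\le C\KL(q\|qK).
\]
Let $M$ be a large constant. Where $q\le Mp$, we have $p\Phi(q/p)\le C(\sqrt q-\sqrt p)^2$. Where $q>Mp$, the bound $qK\le Cp$ gives $p\Phi(q/p)\le2(qK)\Phi(q/(qK))$. Thus $\KL(q\|p)\le C\KL(q\|qK)$. Finally, the chain rule for $(x_1,x_2)$ and convexity give
\[
\KL(\nu\|\mu_k)\ge\KL(q\|p)+\KL(q\|qK)\ge(1+c)\KL(q\|p).\qedhere
\]
\end{proof}

\subsection{From local estimates to mixing}
For $\bullet\in\{\mathrm{ent},\mathrm{sp}\}$, let $\eta^\bullet_j$ be the maximum of $\eta^\bullet$ over all links with $j$ particles, and put
\[
A^\bullet=\prod_{j=2}^k(1-\eta_j^\bullet/j)^{-1}.
\]

\begin{lemma}\label{lem:ltg}
Every instance satisfies $\KL(\nu P\|\mu_k)\le(1-1/(45A^{\mathrm{ent}}))\KL(\nu\|\mu_k)$ for all $\nu$. Moreover,
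\[
\tmix(\eps)\le C(k+A^{\mathrm{ent}})\log(k/\eps)\qquad\text{and}\qquad\tmix(\eps)\le CA^{\mathrm{sp}}k^2\log(1/\eps).
\]
\end{lemma}

\begin{proof}
The contraction follows from the standard recursion (see \cite{AJKPV}). Let $F=d\nu/d\mu_k$. From $\Ent F=\KL(q\|p)+\E\Ent(F\mid x_1)$ we get $\E\Ent(F\mid x_1)\ge(1-\etae_k/k)\Ent F$. Iterating in the links gives
\[
\E\Ent(F\mid x_1,\dots,x_{k-1})\ge\Ent F/A^{\mathrm{ent}}.
\]
So the chain $Q$ that resamples a random particle from its conditional law contracts relative entropy by the factor $1-1/A^{\mathrm{ent}}$. A removed particle always has at least $\ell$ available positions, so $P\ge Q/45$ entrywise. Thus $P=\frac1{45}Q+\frac{44}{45}P'$ for a Markov kernel $P'$ preserving $\mu_k$, and convexity gives the first claim. The same argument with variances contracts $\chi^2$ by the factor $1-1/(45A^{\mathrm{sp}})$.

To remove any dependence on $n$, first run the walk for $t_0=\lceil45k\log(2k/\eps)\rceil$ steps. At each step, a given particle is selected and its proposal is accepted with conditional probability at least $1/(45k)$. With probability at least $1-\eps/2$, this happens to every particle by time $t_0$. On that event, every vertex of the final state has been proposed. For a fixed $J\in\cI_k(G)$, all vertices of $J$ are proposed with probability at most $(t_0/n)^k$, whereas $\mu_k(J)\ge n^{-k}$.

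So, up to an error $\eps/2$, the law at time $t_0$ has density at most $2t_0^k$ with respect to $\mu_k$. Such a law has $\KL\le\log(2t_0^k)$ and $\chi^2\le2t_0^k$. The two contractions, with Pinsker's inequality and Cauchy--Schwarz respectively, give the mixing bounds.
\end{proof}

Fix a small absolute constant $c_0$. Links with $j\le c_0k$ particles have $D\lambda_*\le44j/k$. By Proposition~\ref{prop:low}, the corresponding factors of $A^\bullet$ are at most $\frac j{j-1}\exp(C/\sqrt{jk})$, and their product is at most $Ck$. By Lemma~\ref{lem:crude}, each remaining factor is at most $\exp(C\eta_j^\bullet/k)$. Therefore
\begin{equation}\label{eq:product}
A^\bullet\le Ck\exp\Big(\frac Ck\sum_{t=0}^{k-1}\eta^\bullet_{k-t}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\xi\le-\delta$. By \eqref{eq:link}, Theorem~\ref{thm:local}(a) and the trivial bound $\etae\le k$,
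\[
\frac1k\sum_{t=0}^{k-1}\etae_{k-t}\le C\sum_{t=0}^{k-1}\min\Big\{1,\frac1{\delta k+t}\Big\}\le C+C\log\min\{1/\delta,k\}.
\]
The theorem follows from \eqref{eq:product} and Lemma~\ref{lem:ltg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $s=\max\{\xi,k^{-1/3}\}$, so that $ks^3\le1+C\delta^3k$. For $t\le2sk$, Theorem~\ref{thm:local}(b) gives $\etas_{k-t}\le Cks^2$. For $t>2sk$, links of depth $t$ have $\xi_{\mathrm{link}}\le-t/(2k)$, and Theorem~\ref{thm:local}(a) gives $\etas_{k-t}\le Ck/t$. Hence \eqref{eq:product} yields $A^{\mathrm{sp}}\le Ck^C\exp(Cks^3)$, and Lemma~\ref{lem:ltg} finishes the proof.
\end{proof}

\section{Lower bounds: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Constants may now depend on $\Delta$. We pad a random bipartite graph with cliques, as in the hardness proof of \cite{DP}. The bottleneck is that of \cite{DFJ,MWW}, whose near-critical form for Glauber dynamics is analyzed in \cite{JLY}. We give a direct argument for $\mu_k$.

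\subsection{A near-critical bottleneck}
Let $H$ be the union of $\Delta$ independent uniform perfect matchings between a left and a right set of $m$ vertices each. Let $M(I)$ be the number of left vertices in $I$ minus the number of right vertices in $I$. With $\mathsf h$ denoting Shannon entropy, put
\[
\Psi(x,y)=(x+y)\log\lambda+\Delta\,\mathsf h(x,y,1-x-y)-(\Delta-1)\big(\mathsf h(x,1-x)+\mathsf h(y,1-y)\big).
\]
Ruozzi \cite[Corollary~4.2 and Section~4.2]{R} proved that the Bethe approximation is a lower bound for the partition function of a binary model with log-supermodular factors. This covers the hard-core model on any bipartite graph. Merging parallel edges only increases the Bethe functional, so every outcome $H$ has partition function
\begin{equation}\label{eq:bethe}
Z_H(\lambda)\ge e^{m\Psi(x,y)}\qquad\text{for all }x,y\ge0\text{ with }x+y\le1.
\end{equation}

Let $i_j(H)$ count the independent sets with exactly $j$ vertices on each side. Call $H$ \emph{typical} if $i_j(H)\le m^3\,\E\,i_j$ for all $j$. By Markov's inequality, this fails with probability $O(m^{-2})$.

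\begin{lemma}\label{lem:bottleneck}
Let $\delta>0$ be small and $(1+\delta/2)\lambda_c\le\lambda\le e^{28\delta}\lambda_c$. If $m\ge2$ and $H$ is typical, then $\P_\lambda(|M|\le3)\le m^Ce^{-cm\delta^2}$.
\end{lemma}

\begin{proof}
For $j>m/2$ we have $i_j=0$. For $j\le m/2$, Stirling's formula gives
\[
\lambda^{2j}\,\E\,i_j=\lambda^{2j}\binom mj^2\left(\binom{m-j}j\Big/\binom mj\right)^\Delta\le m^Ce^{m\Psi(j/m,j/m)}.
\]
A set with $|M|\le3$ is a balanced set together with at most three further vertices. The total weight of such sets is therefore at most $m^C\exp(m\max_x\Psi(x,x))$.

The maximizer $x_0$ solves $\lambda=x(1-x)^{\Delta-1}/(1-2x)^\Delta$. The right side has positive derivative and equals $\lambda_c$ at $x=1/\Delta$. Hence $x_0-1/\Delta=\Theta(\delta)$. The function $t\mapsto\Psi(x_0+t,x_0-t)$ is smooth and even near $0$, and its second derivative at $0$ is
\[
\frac{2(\Delta x_0-1)}{x_0(1-x_0)}\ge c\delta.
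\]
So it exceeds $\Psi(x_0,x_0)$ by at least $c\delta t^2-Ct^4$. This is $\Omega(\delta^2)$ when $t$ is a small multiple of $\sqrt\delta$. Now apply \eqref{eq:bethe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We may assume that $\delta^3n$ is at least a large multiple of $\log n$, since otherwise the claim is trivial. Let $m=\lfloor a\delta n\rfloor$, where $a$ is a small constant. Form an $n$-vertex graph $G(H)$ from $H$, as many disjoint copies of $K_D$ as fit, and fewer than $D$ isolated vertices. Its defect is at most $2m+D$.

Since $(1+\delta)\lambda_c\le\lambda_*\le e^{28\delta}\lambda_c$, Lemma~\ref{lem:defect} shows that, for $a$ small, the matched activity lies in the range of Lemma~\ref{lem:bottleneck}. By \eqref{eq:size}, Proposition~\ref{prop:transfer} applies with $L=C(1+a^2\delta^3n)$. So for typical $H$, \eqref{eq:hit} gives
\begin{equation}\label{eq:neck}
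\P_k(|M|\le3)\le\frac{\P_\lambda(|M|\le3)}{\P_\lambda(|I|=k)}\le n^C\exp\big((Ca^2-ca)\delta^3n\big)\le n^Ce^{-c'\delta^3n},
\end{equation}
once $a$ is fixed and small enough. In particular, this probability is $o(1)$.

It remains to find a typical $H$ for which both signs of $M$ have constant probability. Call $H$ \emph{positive} if $\P_k(M>0)\ge\P_k(M<0)$, and \emph{negative} if the reverse weak inequality holds. By symmetry, each property has probability at least $1/2$.

Write each matching as a product of transpositions $(1\,u_1)\cdots(m\,u_m)$, with the $u_i$ independent and uniform in $\{i,\dots,m\}$. Resample the $\Delta m$ variables one at a time. This produces a path of graphs, each distributed as $H$, with independent endpoints. Consecutive graphs differ only in edges at three or fewer left vertices. With probability at least $1/4-O(1/m)>0$, the first graph is positive, the last is negative, and all are typical. So there are typical graphs $H$ and $H'$, equal or consecutive, with $H$ positive and $H'$ negative.

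Under $\mu_k$, the trace $I\cap V(H)$ has weight $W(|I\cap V(H)|)$, where $W(j)=|\cI_{k-j}(G(H)-H)|$. The same function $W$ serves for $H'$. Double counting gives $W(j+1)/W(j)=\Theta(1)$ for $j\le2m$. Deleting the three exceptional vertices from a trace makes it independent in both graphs. This map is at most $8$-to-$1$, changes the weight by a bounded factor, and changes $M$ by at most $3$. Hence the two normalizing constants are comparable, and
\[
\P_k^{G(H')}(M>0)\ge c\,\P_k^{G(H)}(M>3)\ge c/3.
\]
Also $\P_k^{G(H')}(M<0)\ge1/3$, because $H'$ is negative.

One step of the walk changes $M$ by at most $2$. By \eqref{eq:neck}, the cut $\{M>0\}$ for $G(H')$ has conductance at most $Cn^Ce^{-c'\delta^3n}$. The mixing time is at least a quarter of the reciprocal of the conductance \cite[Chapter~7]{LP}.
\end{proof}

\subsection{Slowdown below the threshold}
We use Oppenheim's trickle-down theorem \cite{O} in the following form. If $k\ge3$, the local walk is irreducible, and all links of depth one have $\gamma\le\gamma_0<1$, then $\gamma\le\gamma_0/(1-\gamma_0)$.

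\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
It suffices to treat $\delta\ge C_1(\log n/n)^{1/3}$ for a large constant $C_1$, since the boundary case covers all smaller $\delta$. Take $(G,k)$ from part (a), with $1+\delta\le k/(\alpha_cn)\le1+2\delta$. Then $\xi\le56\delta$. Let $t=\lceil90\delta k\rceil$. By \eqref{eq:link}, links of depth $i\ge t$ have $\xi_{\mathrm{link}}\le-\max\{34\delta,i/(3k)\}$.

Suppose that all links of depth $t$ have $\gamma\le1/(2t)$. By Lemma~\ref{lem:crude} and the trickle-down theorem, all shallower links have $\gamma\le1/t$. Then \eqref{eq:dual} gives $\etas_{k-i}\le1+k/t$ for $i<t$. Theorem~\ref{thm:local}(a) gives $\etas_{k-i}\le Ck/i$ for $i\ge t$. By \eqref{eq:product} and Lemma~\ref{lem:ltg}, $\tmix(1/4)\le n^C$, with $C$ independent of $C_1$. For large $C_1$ this contradicts part (a).

So some link $(G',k')$ of depth $t$ has $\gamma>1/(2t)$, and hence $\etas\ge c/\delta$. It has $n'\ge n-Dt\ge n/2$ vertices, and $k'\ge cn$. Since $\xi_{\mathrm{link}}\le-34\delta$,
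\[
\frac{\alpha_cn'}{k'}=1+\frac{e^{-\xi_{\mathrm{link}}}-1}{1+D\lambda_c}\ge1+2\delta\ge\frac1{1-\delta}.
\]
For a linear function $g(I)$, the Dirichlet form of the walk is at most $\E\Var(g(x_1)\mid x_2,\dots,x_{k'})\le\Var_pg$. By \eqref{eq:dual}, the relaxation time on $(G',k')$ is therefore at least $k'\etas\ge cn/\delta$. The same bound holds for the mixing time, up to a constant factor \cite[Chapter~12]{LP}.
\end{proof}

\end{document}
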